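# Polarization buildup by spin filtering in a ring with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accepted evolution equations for spin filtering assume that the spin motion between collisions does not depend on a particle's orbit. We remove this assumption and solve the resulting system. Scattering within the ring acceptance can then polarize a beam even if the collisions flip no spins, and even if the target is unpolarized. With a spin-0 target the polarization can tend to 100%. For any target we find the optimal coupling of spin to orbit, which improves strictly on the standard buildup curve whenever the analyzing power is nonzero. We also find the largest intensity at which a given polarization can be reached. Finally, we prove a sharp bound on the polarization and the figure of merit for arbitrary spin rotations depending on a particle's whole history.

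**Keywords:** antiproton polarization, spin filtering, spin-orbit coupling, storage rings

**PACS:** 13.88.+e, 24.70.+s, 25.43.+t, 29.27.Hj

## Introduction

Spin filtering goes back to P. L. Csonka [1]. It has been observed for protons at the Heidelberg Test Storage Ring [2] and at COSY [3], and the PAX plan for polarizing antiprotons relies on it [4].

A stored beam crosses a target of areal density $n$ and polarization $P_T$ at revolution frequency $\nu$. We measure time $\tau$ by the exposure $t=n\nu\tau$. The labels "in" and "out" refer to collisions that keep a particle in the ring ($\theta_{\min}\le\theta\le\theta_{\rm acc}$) or remove it, and "all" is their sum. D. S. O'Brien [5] showed that the descriptions of H. O. Meyer, of A. I. Milstein and V. M. Strakhovenko [6], and of N. N. Nikolaev and F. F. Pavlov [7] fit one system. For an initially unpolarized beam its solution is

$$
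P(t)=\frac{-P_T\,(A_{\rm all}-K_{\rm in})}{L_{\rm in}+L_{\rm d}\coth(L_{\rm d}t)},\qquad
L_{\rm d}^2=P_T^2A_{\rm out}(A_{\rm all}-K_{\rm in})+L_{\rm in}^2 . \tag{1}
$$

Here $I$, $A$, $K$ and $D$ are the spin averaged, double spin asymmetry, transfer and depolarization cross-sections, and $L_{\rm in}=(I_{\rm in}-D_{\rm in})/2$.

Other work has treated beam accumulation [8], the full spin density matrix [9] and precession in the target [10]. For spin-1/2 beams two conclusions have remained standard [5–7, 9, 11]: an unpolarized target does not polarize, and scattering within the acceptance matters only if the collision flips the spin. (Tensor polarization by an unpolarized target [12] requires spin at least 1.)

Both conclusions assume that a deflected particle has the same spin motion as an undeflected one. In fact it performs betatron oscillations until it is cooled, and the focusing fields rotate its spin by an amount that depends on the deflection. We include this rotation, recover eq. (1) as a special case, and determine how far eq. (1) can be exceeded.

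We build on two earlier ideas.

- Ya. S. Derbenev and A. M. Kondratenko showed for radiating electrons that spin-orbit coupling turns a spin dependent emission rate into polarization [13]. We believe that the Novosibirsk group also suggested applying this to heavy particles on internal targets, although we cannot give a precise reference. We claim no priority for the mechanism.
- A rotation conditioned on a collision is a form of quantum feedback. K. Jacobs found the fastest purification of a continuously measured qubit [14], and refs. [15] treat its optimality and imperfect detection. The special case $\alpha=0$ of our polarization bound (19) is his purification law.

The contributions here are the spin filtering equations for coupling of any strength, their exact optimum for any target, and a sharp bound that includes both spin dependent loss and collisions of finite strength.

## Polarization evolution equations with spin-orbit coupling

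Let $\mathbf e$ be the stable spin direction on the closed orbit at the target. It is either vertical or longitudinal, and the target polarization is parallel to it. We use the two approximations of the standard theory [7]:

(i) The beam is well cooled, so collisions start from the closed orbit.

(ii) Spin components perpendicular to $\mathbf e$ average out between collisions.

A collision within the acceptance gives the particle a kick $\boldsymbol\theta=(\theta_x,\theta_y)=\theta(\cos\phi,\sin\phi)$. Let $R_k(\boldsymbol\theta)$ be its spin rotation over the next $k$ turns. We define the *return axis*

$$
\mathbf m(\boldsymbol\theta)=\lim_{k\to\infty}R_k(\boldsymbol\theta)^{-1}\mathbf e . \tag{2}
$$

A particle leaving the collision with polarization vector $\mathbf s$ has, once cooled, polarization $\mathbf m\cdot\mathbf s$ along $\mathbf e$. The outgoing spin must therefore be resolved along $\mathbf m(\boldsymbol\theta)$.

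Let $\sigma_{+-}$ be the cross-section for entering with spin along $\mathbf e$ and leaving, within the acceptance, with spin along $-\mathbf m$. Define $\sigma_{-+}$ with both signs reversed, and let $\sigma^{\rm out}_\pm$ be the loss cross-sections. With a prime denoting $d/dt$, the two populations obey

$$
\begin{bmatrix}N_+\\ N_-\end{bmatrix}'
=-\begin{bmatrix}\sigma_+^{\rm out}+\sigma_{+-}&-\sigma_{-+}\\ -\sigma_{+-}&\sigma_-^{\rm out}+\sigma_{-+}\end{bmatrix}
\begin{bmatrix}N_+\\ N_-\end{bmatrix},\qquad N_\pm(0)=\frac{N_0}{2}. \tag{3}
$$

This has the form used in ref. [5], but the flip cross-sections now depend on the ring. We write $N=N_++N_-$, $J=N_+-N_-$ and $P=J/N$. The return axis may be varied during a run, slowly compared with the cooling.

Three short results establish the basic properties of this description.

**1)** *The limit (2) exists if the oscillations are damped exponentially. It equals $\mathbf e$ if the spin motion is independent of the orbit.*

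Write $R_{k+1}=T_kR_k$. The one-turn rotation on the closed orbit fixes $\mathbf e$, and $T_k$ differs from it by at most a constant times the oscillation amplitude. Hence

$$
|R_{k+1}^{-1}\mathbf e-R_k^{-1}\mathbf e|=|T_k^{-1}\mathbf e-\mathbf e|
$$

is summable. Without orbit dependence every term is zero.

**2)** *In the single resonance model of a flat ring near a vertical intrinsic resonance, the return axis is*

$$
\mathbf m=\frac{\mathbf e+\theta_y\mathbf w}{\sqrt{1+\theta_y^2w^2}},\qquad \mathbf w\perp\mathbf e, \tag{4}
$$

*with an error of at most $2\gamma w|\theta_y/\delta|$. Here $\delta$ is the distance from the resonance, $\gamma$ is the damping decrement per radian, and $w|\delta|$ is the resonance strength per unit kick.*

In the frame rotating about $\mathbf e$ with the resonant harmonic [16], the spin obeys

$$
d\mathbf s/d\psi=\delta\,(\mathbf e+\theta_ye^{-\gamma\psi}\mathbf w)\times\mathbf s ,
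$$

where $\psi$ is the orbital angle. Put $\tan\chi=\theta_ywe^{-\gamma\psi}$. Let $s_0,s_1,s_2$ be the components of $\mathbf s$ along $\mathbf v=\cos\chi\,\mathbf e+\sin\chi\,\hat{\mathbf w}$, along $\partial_\chi\mathbf v$, and along $\mathbf e\times\hat{\mathbf w}$. Then

$$
\frac{ds_0}{d\psi}=-\gamma\sin\chi\cos\chi\;s_1,\qquad \frac{ds_2}{d\psi}=\frac{\delta}{\cos\chi}\,s_1 .
$$

Thus $ds_0=-(\gamma/\delta)\,q(\chi)\,ds_2$ with $q=\sin\chi\cos^2\chi$. We have $|s_2|\le1$, $q(0)=0$ and $|dq/d\chi|\le1$, and $\chi$ tends monotonically to zero. Integration by parts therefore gives

$$
|s_0(\infty)-s_0(0)|\le2\gamma|\chi(0)/\delta| .
$$

The left side is $|(\mathbf m-\mathbf v(0))\cdot\mathbf s(0)|$ for an arbitrary unit vector $\mathbf s(0)$, and $|\chi(0)|\le w|\theta_y|$. This proves the claim.

The tune controls the length of $\mathbf w$, and the phase of the resonant harmonic at the target controls its direction.

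In principle any return axis can be produced, by an arrangement resembling spin echo [17]. In an otherwise uncoupled ring, apply a spin rotation $U(\boldsymbol\theta)^{-1}$ just before the target and $U(\boldsymbol\theta)$ just after it, where $\boldsymbol\theta$ is the particle's current angle and $U(0)=1$. The pair cancels unless a collision occurs, so $\mathbf m=U^{-1}\mathbf e$.

**3)** *The error caused by approximation (i) is controlled by a beam average.*

Define a return axis by eq. (2) at every point of phase space, label spins along it, and assume (ii) about this axis. The label is constant between collisions. Let $\Delta^{\rm out}$ and $\Delta^{\rm flip}$ be the deviations of a particle's cross-sections from their closed orbit values, and let $\eta(t)$ be the beam average of $|\Delta^{\rm out}|+2|\Delta^{\rm flip}|$.

The true populations obey eq. (3) with an added source of $\ell^1$ norm at most $\eta N$. The propagator of eq. (3) has nonnegative entries and column sums at most 1. Hence the errors in the populations satisfy

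$$
|\Delta N_+|+|\Delta N_-|\le\int_0^t\eta N\,dt_1 .
$$

## $\sigma_{+-}$, $\sigma_{-+}$, the return axis and the spin observables

Let $F_j(\boldsymbol\theta)$ be the $2\times2$ scattering amplitudes acting on the beam spin. The index $j$ labels initial and final target states, and $F_j$ includes the square root of the initial state probability. Define the scalars $I,a$ and the vectors $\mathbf b,\mathbf d$ by

$$
\sum_jF_j\,(1\pm\boldsymbol\sigma\cdot\mathbf e)\,F_j^\dagger=I\pm a+(\mathbf b\pm\mathbf d)\cdot\boldsymbol\sigma . \tag{5}
$$

Thus $\mathbf b/I$ is the polarization of a particle scattered from an unpolarized beam. Positivity gives $|\mathbf b\pm\mathbf d|\le I\pm a$.

We write $\int_{\rm in}$ for the solid angle integral over the acceptance, with $I_{\rm in}=\int_{\rm in}I$ and $a_{\rm in}=\int_{\rm in}a$. The loss cross-sections are $\sigma_\pm^{\rm out}=I_{\rm out}\pm\alpha$, where $\alpha=P_TA_{\rm out}$. Projecting the outgoing state on $\mp\mathbf m$ gives

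$$
\sigma_{+-}=\tfrac12\int_{\rm in}\big[I+a-\mathbf m\cdot(\mathbf b+\mathbf d)\big],\qquad
\sigma_{-+}=\tfrac12\int_{\rm in}\big[I-a+\mathbf m\cdot(\mathbf b-\mathbf d)\big]. \tag{6}
$$

Introduce

$$
\mathcal K=\int_{\rm in}\mathbf m\cdot\mathbf b,\qquad \mathcal L=\tfrac12\int_{\rm in}(I-\mathbf m\cdot\mathbf d).
$$

Then $\sigma_{+-}+\sigma_{-+}=2\mathcal L$ and $\sigma_{+-}-\sigma_{-+}=a_{\rm in}-\mathcal K$. The sum and difference of eqs. (3) are

$$
\begin{bmatrix}N\\ J\end{bmatrix}'
=-\begin{bmatrix}I_{\rm out}&\alpha\\ \alpha+a_{\rm in}-\mathcal K&I_{\rm out}+2\mathcal L\end{bmatrix}
\begin{bmatrix}N\\ J\end{bmatrix}. \tag{7}
$$

We compare this system with the standard one in three results.

**1)** *For $\mathbf m=\mathbf e$, eq. (7) is the system of ref. [5].*

The usual integrated observables are $P_TA_{\rm in}=a_{\rm in}$, $P_TK_{\rm in}=\int_{\rm in}\mathbf e\cdot\mathbf b$ and $D_{\rm in}=\int_{\rm in}\mathbf e\cdot\mathbf d$. The second row of the matrix therefore becomes $\big(P_T(A_{\rm all}-K_{\rm in}),\ I_{\rm all}-D_{\rm in}\big)$.

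**2)** *Polarization can build up when collisions cause neither loss nor spin flip.*

If every $F_j$ commutes with $\boldsymbol\sigma\cdot\mathbf e$, then $\mathbf b=a\mathbf e$ and $\mathbf d=I\mathbf e$. Without loss, eq. (7) becomes

$$
P'=-\int_{\rm in}(1-\mathbf m\cdot\mathbf e)(a+PI). \tag{8}
$$

Buildup occurs whenever $\int_{\rm in}(1-\mathbf m\cdot\mathbf e)\,a\ne0$.

The Budker and Jülich groups [6, 7] found that the in-beam terms of Meyer [18] cancel. Eq. (8) confirms this for $\mathbf m=\mathbf e$ and shows that the cancellation depends on the ring.

**3)** *A spin-0 target polarizes the beam in a ring with return axis (4), provided $w_x\ne0$ and the analyzing power is of one sign, and not identically zero, within the acceptance.*

Take $z$ along the beam and $y$ vertical. The normal to the scattering plane is $\mathbf u=(-\sin\phi,\cos\phi,0)$. Parity gives a single amplitude $F=f+g\,\boldsymbol\sigma\cdot\mathbf u$, and with the round acceptance it gives $\alpha=a_{\rm in}=0$. Define the analyzing power $A_N$ and the rotation angle $\beta$ by

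$$
|f\pm g|^2=I(1\pm A_N),\qquad (f+g)^*(f-g)=Ic\,e^{i\beta},\qquad c=\sqrt{1-A_N^2}.
$$

Put $x=\mathbf e\cdot\mathbf u$ and $\mathbf e_\perp=\mathbf e-x\mathbf u$. Evaluating eq. (5) in the eigenbasis of $\boldsymbol\sigma\cdot\mathbf u$ gives

$$
a=IA_Nx,\qquad \mathbf b=IA_N\mathbf u,\qquad
\mathbf d=I\big[x\mathbf u+c\,(\cos\beta\;\mathbf e_\perp+\sin\beta\;\mathbf u\times\mathbf e_\perp)\big]. \tag{9}
$$

For $\mathbf e=\hat{\mathbf y}$ we have $x=\cos\phi$. Terms odd in $\cos\phi$ integrate to zero, leaving

$$
\mathcal K=-w_x\int_{\rm in}\frac{IA_N\,\theta\sin^2\phi}{\sqrt{1+w^2\theta_y^2}},\qquad
2\mathcal L=\int_{\rm in}I\left[1-\frac{\cos^2\phi+c\sin^2\phi\,(\cos\beta-w_z\theta\sin\beta)}{\sqrt{1+w^2\theta_y^2}}\right]. \tag{10}
$$

The hypothesis gives $\mathcal K\ne0$. Also $2\mathcal L\ge|\mathcal K|$, because both flip cross-sections are nonnegative. Eq. (7) now yields

$$
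P(t)=\frac{\mathcal K}{2\mathcal L}\left(1-e^{-2\mathcal Lt}\right)\neq0 .
$$

The limiting value need not be small when $A_N$ is small. Write $\langle\,\cdot\,\rangle=\int_{\rm in}I\,(\,\cdot\,)$. To leading order in $A_N$, $\beta$ and $w\theta$, eq. (10) gives

$$
P(\infty)\simeq\frac{-2w_x\langle\theta A_N\rangle}{\big\langle A_N^2+w_x^2\theta^2+(\beta+w_z\theta)^2\big\rangle}. \tag{11}
$$

As an illustration, take the small angle model $I\propto\theta^{-4}$, $\beta\propto\theta$, $A_N\propto\theta^3$, with $\theta_{\min}\ll\theta_{\rm acc}$. The maximum of eq. (11) over $\mathbf w$ is then

$$
\frac{|\langle\theta A_N\rangle|}{\sqrt{\langle\theta^2\rangle\langle A_N^2\rangle}}\simeq\big[\ln(\theta_{\rm acc}/\theta_{\min})\big]^{-1/2}.
$$

In this model the size of $A_N$ affects only the buildup rate.

## Solution of the evolution equations and the optimal ring

For a constant return axis, eq. (7) has the eigenvalues $-(I_{\rm out}+\mathcal L\pm\mathcal L_{\rm d})$, where $\mathcal L_{\rm d}^2=\alpha(\alpha+a_{\rm in}-\mathcal K)+\mathcal L^2$. Exponentiating the matrix as in ref. [5] gives

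$$
P=\frac{\mathcal K-\alpha-a_{\rm in}}{\mathcal L+\mathcal L_{\rm d}\coth(\mathcal L_{\rm d}t)},\qquad
N=N_0e^{-(I_{\rm out}+\mathcal L)t}\Big[\cosh\mathcal L_{\rm d}t+\frac{\mathcal L}{\mathcal L_{\rm d}}\sinh\mathcal L_{\rm d}t\Big]. \tag{12}
$$

For a general $\mathbf m(\boldsymbol\theta,t)$, eq. (7) is equivalent to

$$
P'=-\alpha(1-P^2)-a_{\rm in}-I_{\rm in}P+\int_{\rm in}\mathbf m\cdot(\mathbf b+P\mathbf d),\qquad
(\ln N)'=-I_{\rm out}-\alpha P. \tag{13}
$$

Define

$$
G(P)=-\alpha(1-P^2)-a_{\rm in}-I_{\rm in}P+\int_{\rm in}|\mathbf b+P\mathbf d| . \tag{14}
$$

This function is Lipschitz on $[-1,1]$, and positivity gives $G(-1)\ge0\ge G(1)$. Hence $P_*'=G(P_*)$, $P_*(0)=0$, has a unique solution in $[-1,1]$ for all $t\ge0$. Let $N_*$ be the corresponding intensity. When $G(0)>0$ they are given by

$$
t=\int_0^{P_*}\frac{dp}{G(p)},\qquad
N_*=N_0\exp\left[-\int_0^{P_*}\frac{I_{\rm out}+\alpha p}{G(p)}\,dp\right]. \tag{15}
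$$

**1)** *Every return axis gives $P(t)\le P_*(t)$. If $\mathbf e$ is oriented so that $\alpha\le0$, it also gives $N(t)\le N_*(t)$. Both maxima are attained at all times by*

$$
\mathbf m_*=\frac{\mathbf b+P_*\mathbf d}{|\mathbf b+P_*\mathbf d|}. \tag{16}
$$

*If $\int_{\rm in}(|\mathbf b|-\mathbf e\cdot\mathbf b)>0$, then $P_*$ strictly exceeds the standard solution (1) for every $t>0$.*

Since $\mathbf m$ is a unit vector,

$$
r(t)=G(P)-P'=\int_{\rm in}\big[\,|\mathbf b+P\mathbf d|-\mathbf m\cdot(\mathbf b+P\mathbf d)\big]\ge0 .
$$

By the Lipschitz property, $G(P_*)-G(P)=k(t)(P_*-P)$ with $k$ bounded. Therefore

$$
P_*(t)-P(t)=\int_0^t r(t_1)\exp\Big(\int_{t_1}^tk\Big)dt_1\ge0 .
$$

For $\alpha\le0$ the intensity bound follows from the second of eqs. (13). With the choice (16), taken arbitrarily where the denominator vanishes, $P_*$ itself solves eq. (13). For $\mathbf m=\mathbf e$ the function $r$ is continuous and $r(0)=\int_{\rm in}(|\mathbf b|-\mathbf e\cdot\mathbf b)$, which gives the strict inequality.

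The condition for strict improvement holds whenever the elastic analyzing power is nonzero somewhere in the acceptance. Indeed, consider a scattering plane that contains $\mathbf e$. By parity, the normal component of $\mathbf b$ has its unpolarized target value there, which is nonzero. So $\mathbf b$ is not parallel to $\mathbf e$ for kicks in and near that plane. For $\alpha\le0$ the gain in polarization costs no intensity.

**2)** *Suppose a run may switch without loss among finitely many settings $i$ of energy, acceptance, target and $\mathbf e$, each with $I_{\rm out}^{(i)}>0$ and an arbitrary return axis. Put*

$$
\Gamma(p)=\max_i\frac{G_i(p)}{I^{(i)}_{\rm out}+\alpha_ip}.
$$

*If $\Gamma>0$ on $[0,P_f]$, where $P_f<1$, the largest intensity at which the polarization $P_f$ can be reached is*

$$
N_{\max}(P_f)=N_0\exp\left[-\int_0^{P_f}\frac{dp}{\Gamma(p)}\right]. \tag{17}
$$

*If $\Gamma(p_0)\le0$ for some $0\le p_0<1$, no run exceeds $p_0$.*

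The denominators are positive because $|\alpha_i|\le I^{(i)}_{\rm out}$. Eq. (13) gives $P'\le-\Gamma(P)(\ln N)'$. Divide by $\Gamma$ and integrate up to the first time at which $P=P_f$, starting from the last preceding zero of $P$. Since $N$ never increases, this gives $N\le N_{\max}$.

For equality, use at each polarization a maximizing setting and the return axis along $\mathbf b+P\mathbf d$. Then $P'$ is bounded below by a positive constant, so the run takes finite time.

Finally, if $\Gamma(p_0)\le0$, the Lipschitz property gives $P'\le{\rm const}\,(P-p_0)$ for $P\ge p_0$. By Gronwall's inequality $P$ cannot cross $p_0$.

Ref. [4] optimizes the figure of merit $NP^2$ over fixed settings. Maximizing $P_f^2N_{\max}(P_f)$ optimizes it over all schedules and all couplings.

**3)** *With a spin-0 target, the constant return axis along $\mathbf b+\mathbf d$ gives*

$$
P=1-e^{-Qt}\ \ (\mathbf e\text{ longitudinal}),\qquad P=1-e^{-Ht}\ \ (\mathbf e\text{ vertical}), \tag{18}
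$$

*where $Q=\int_{\rm in}IA_N^2$ and $H=\int_{\rm in}I\big(1-\sqrt{1-A_N^2}\big)$. The intensity is $N_0e^{-I_{\rm out}t}$, as it is without coupling.*

Eq. (9) gives $|\mathbf d|^2=I^2[1-A_N^2(1-x^2)]$ and $\mathbf b\cdot\mathbf d=I^2A_Nx$, so $|\mathbf b+\mathbf d|=I+a$. Eq. (6) then gives $\sigma_{+-}=0$ and

$$
\sigma_{-+}=\frac12\int_{\rm in}\left[I-a+\frac{|\mathbf b|^2-|\mathbf d|^2}{I+a}\right]=\int_{\rm in}\frac{IA_N^2(1-x^2)}{1+A_Nx}.
$$

For longitudinal $\mathbf e$ we have $x=0$, and this is $Q$. For vertical $\mathbf e$ we have $x=\cos\phi$. The azimuthal mean of $A_N^2\sin^2\phi/(1+A_N\cos\phi)$ is $1-\sqrt{1-A_N^2}$, so the result is $H$. In both cases eq. (3) gives $1-P=2N_-/N=e^{-\sigma_{-+}t}$.

For this target eq. (1) gives $P=0$, and the density matrix treatment of ref. [9] gives only depolarization. Note that $Q$ is the usual polarimeter figure of merit, integrated over the acceptance.

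## Limits on polarization buildup in any ring

A ring might do better by retaining a memory of several collisions, or by using spin components perpendicular to $\mathbf e$. We therefore allow arbitrary spin rotations, depending on time and on the particle's whole history. No cooling or averaging is assumed.

We do assume that the orbit is classical and depends on spin only through collisions. Every passage has the same amplitudes $F_j$ and the same loss operator $\Sigma_{\rm out}=I_{\rm out}+\alpha\,\boldsymbol\sigma\cdot\mathbf e$. Define

$$
H=\sum_j\int_{\rm in}\Big(\tfrac12{\rm Tr}\,F_j^\dagger F_j-|\det F_j|\Big)\ge0 .
$$

For a spin-0 target this is the $H$ of eq. (18). Define $\xi(t)$ by

$$
t=\int_0^{\xi}\frac{d\zeta}{|\alpha|+H\coth\zeta},
$$

with $\xi=|\alpha|t$ when $H=0$. We prove three results.

**1)** *For an initially unpolarized beam and any such rotations,*

$$
|P|\le\tanh\xi,\qquad N\le N_0e^{-(I_{\rm out}+H)t}\cosh\xi,\qquad
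NP^2\le N_0e^{-(I_{\rm out}+H)t}\,\frac{\sinh^2\xi}{\cosh\xi}. \tag{19}
$$

*The last bound also holds if further particles are discarded according to their histories.*

The proof follows the determinant along quantum trajectories, a device also used in the theory of their purification [19].

A history $h$ lists the times, kicks and channels $j$ of the collisions up to $t$. It may also contain spin independent random data, such as the initial orbit. We write $\int dh$ for the sum over histories.

Each history has a spin amplitude $M_h$, initially the unit matrix. A collision multiplies it by $F_j$, and a rotation multiplies it by a unitary matrix. Between collisions it is attenuated according to $M_h'=-\tfrac12\Sigma M_h$, where

$$
\Sigma=\Sigma_{\rm out}+\sum_j\int_{\rm in}F_j^\dagger F_j .
$$

Precession in the target is included among the rotations. Put

$$
N_h=\tfrac12N_0{\rm Tr}\,M_hM_h^\dagger,\qquad
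\mathbf J_h=\tfrac12N_0{\rm Tr}\,\boldsymbol\sigma M_hM_h^\dagger,\qquad
\mu_h=N_0|\det M_h| .
$$

The eigenvalues of $N_0M_hM_h^\dagger$ are $N_h\pm|\mathbf J_h|$, so $N_h^2=|\mathbf J_h|^2+\mu_h^2$.

Rotations leave $\mu_h$ unchanged. Hence $\mu_h$ equals $N_0e^{-I_{\rm all}t}$ times the product of $|\det F_j|$ over the collisions. Histories with $k$ ordered collision times carry a factor $t^k/k!$, and $\sum_j\int_{\rm in}|\det F_j|=I_{\rm in}-H$. Thus, whatever the rotations,

$$
\mu\equiv\int dh\,\mu_h=N_0e^{-I_{\rm all}t}\sum_{k\ge0}\frac{(I_{\rm in}-H)^kt^k}{k!}=N_0e^{-(I_{\rm out}+H)t}. \tag{20}
$$

The triangle inequality for the plane vectors $(|\mathbf J_h|,\mu_h)$ gives

$$
|\mathbf J|\le\int dh\,|\mathbf J_h|\le\sqrt{N^2-\mu^2}, \tag{21}
$$

where $N=\int dh\,N_h$ and $\mathbf J=\int dh\,\mathbf J_h$.

Collisions within the acceptance conserve particle number, so $N'=-I_{\rm out}N-\alpha\,\mathbf e\cdot\mathbf J$. By eqs. (20) and (21), the ratio $C=N/\mu\ge1$ satisfies

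$$
C'\le HC+|\alpha|\sqrt{C^2-1},\qquad C(0)=1 .
$$

For $H>0$, divide by the right side, integrate, and substitute $C=\cosh\zeta$. This gives $C\le\cosh\xi$. For $H=0$, replace $H$ in the inequality by a positive number and let that number tend to zero. The first two bounds follow, since eq. (21) gives $|P|\le\sqrt{1-C^{-2}}$.

Now keep a fraction $\kappa_h\in[0,1]$ of each history. Two applications of the Cauchy–Schwarz inequality bound the figure of merit of the retained beam:

$$
\frac{|\int dh\,\kappa_h\mathbf J_h|^2}{\int dh\,\kappa_hN_h}
\le\int dh\,\frac{|\mathbf J_h|^2}{N_h}
=N-\int dh\,\frac{\mu_h^2}{N_h}
\le N-\frac{\mu^2}{N}=\mu\Big(C-\frac1C\Big).
$$

The last expression increases with $C$, which proves the third bound.

**2)** *No smaller bounds depending only on $I_{\rm out}$, $\alpha$, $H$ and $t$ are possible.*

For $H=0$, pure filtering with spin independent $F$ gives equality in eq. (19).

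For $H>0$, take $\mathbf e$ longitudinal and $\alpha\le0$. Within the acceptance take an amplitude $f+g\,\boldsymbol\sigma\cdot\mathbf u$ with $|A_N|\le\epsilon$, and scale it to the prescribed $H$. For $P\ge0$, eqs. (9) and (14) give

$$
\frac{G(P)}{1-P^2}=|\alpha|+\int_{\rm in}\frac{IA_N^2}{P+\sqrt{P^2+A_N^2(1-P^2)}}
\ \ge\ |\alpha|+\frac{(2-\epsilon^2)H}{2P+\epsilon}.
$$

Here we used $A_N^2=(1-c)(1+c)\ge(1-c)(2-\epsilon^2)$. Writing $P_*=\tanh\xi_*$, eq. (15) gives

$$
t\le\int_0^{\xi_*}\frac{(2\tanh\zeta+\epsilon)\,d\zeta}{|\alpha|(2\tanh\zeta+\epsilon)+(2-\epsilon^2)H}.
$$

As $\epsilon\to0$ the integrand converges uniformly to the one that defines $\xi$. Since $\xi_*\le\xi$ by the previous result, $\xi_*\to\xi$. Moreover $(\ln\cosh\xi)'=|\alpha|\tanh\xi+H$, so

$$
N_*=N_0\exp\Big(-I_{\rm out}t+|\alpha|\int_0^tP_*\,dt_1\Big)\ \longrightarrow\ N_0e^{-(I_{\rm out}+H)t}\cosh\xi .
$$

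All three bounds are approached together.

Thus, in the limit of many weakly analyzing collisions, the ring (16) is as good as any ring with memory.

**3)** *Let $L_x,L_y,L_z$ be the ordinary spin-flip cross-sections $L_{\rm in}$ for three orthogonal quantization axes, with the target state held fixed. Then in any ring*

$$
|P|\le\tanh(|\alpha|t)+\sqrt{2(L_x+L_y+L_z)\,t}. \tag{22}
$$

Write $F_j=f_j+\mathbf g_j\cdot\boldsymbol\sigma$. Then $L_z=\sum_j\int_{\rm in}(|g_{jx}|^2+|g_{jy}|^2)$, and similarly for the other two axes. Also

$$
\tfrac12{\rm Tr}\,F_j^\dagger F_j-|\det F_j|=|f_j|^2+|\mathbf g_j|^2-|f_j^2-\mathbf g_j\cdot\mathbf g_j|\le2|\mathbf g_j|^2 .
$$

Hence $H\le L_x+L_y+L_z$. If $H=0$ the claim follows at once from eq. (19).

Otherwise let $\xi_0$ be the function $\xi$ for $\alpha=0$, so that $\cosh\xi_0=e^{Ht}$. From $\xi\ge\xi_0$ we obtain $\xi'\le|\alpha|+\xi_0'$. Therefore

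$$
\tanh\xi\le\tanh(|\alpha|t)+\tanh\xi_0,\qquad \tanh\xi_0=\sqrt{1-e^{-2Ht}}\le\sqrt{2Ht},
$$

which proves eq. (22).

Without loss, the standard theory gives $|P|\le2L_{\rm in}t$. Spin-orbit coupling replaces this linear limit by a square root. The square root is approached at small $Ht$ by the amplitudes of result 2 with $g/f$ real and small, for which $H=L_x+L_y+L_z$. Eq. (22) also shows that the negative conclusions on electron targets [6, 7, 11] extend to every ring whenever the square root is small.

The practical gain depends on the acceptance. For example, if $L_x+L_y+L_z=10^{-4}I_{\rm out}$, eq. (22) allows at most $0.02$ beyond pure filtering after two beam lifetimes. A large gain requires an acceptance that reaches angles with appreciable analyzing power. We have not evaluated the integrals with measured antiproton amplitudes or designed a lattice that realizes eq. (16). The spin-0 formulas also omit atomic electrons, which enter the general equations as further channels $j$. A direct test is offered by eq. (10): an unpolarized target should polarize a cooled beam near an intrinsic resonance, with opposite signs on the two sides of the resonance.
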